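\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ket}[1]{\left|{#1}\right>}
\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\no}[1]{{:}{#1}{:}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}[1]{\mathrm{e}^{#1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sCRB}{\mathrm{sCRB}}
\newcommand{\HOM}{\mathrm{hom}}
\newcommand{\HET}{\mathrm{het}}
\newcommand{\ALL}{\mathrm{all}}
\newcommand{\Gtwo}{\pmb{G}_2}

\begin{document}

\title{UNIVERSAL BOUNDS FOR HETERODYNING AND HOMODYNING IN MOMENT TOMOGRAPHY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heterodyning reconstructs the first moments of any optical state at least as accurately as balanced homodyning. Beyond first order, the optimized schemes have been compared only for special families of states. We give comparisons that hold for all states and all orders. For second moments, the scaled heterodyne error exceeds the homodyne error by at most one, and their ratio lies between the sharp limits $4/15$ and $6/5$. Heterodyning is strictly better whenever the determinant of the second-moment matrix exceeds a universal constant. For the moment $\av{a^{\dagger j}a^k}$, the largest possible ratio of the optimized errors is $\binom{j+k}{j}$. We also evaluate the homodyne Cram\'er--Rao bound of every order algebraically, and find the largest second-moment ratio for any number of entangled modes.
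\end{abstract}

\section{Introduction}

Continuous-variable light sources are commonly certified through their quadrature moments. The number of copies needed to fix these moments depends on the detector, and the detector must be chosen before the state is known. Comparisons that hold for every state are therefore of practical value.

There are two standard choices. Balanced homodyning (HOM) measures one sharp quadrature per copy while the local-oscillator phase is varied uniformly~\cite{YuenChan,VogelRisken}. Heterodyning (HET) measures position $X$ and momentum $P$ together, at the cost of added vacuum noise~\cite{ArthursKelly}.

Following studies of Gaussian states~\cite{Rehacek,Muller}, Teo \emph{et al.}~\cite{TeoPRA,Teo} compared the two schemes through the scaled Cram\'er--Rao bound (sCRB) for moments of order $M$, and through the ratio $\gamma_M=\sCRB_{M,\HET}/\sCRB_{M,\HOM}$. They proved $\gamma_1\le1$ for all states. For $M=2$ they had no general expression for the HOM bound, and they computed $\gamma_2$ for several one- and two-mode families. Gaussian and Fock states were treated up to $M=4$ in Ref.~\cite{TeoUHOM}. More recently, Grzywa, Dolata and Bartkiewicz~\cite{Grzywa} compared the Fisher informations in every Hermite order near a Gaussian state. For general states, the noise of fixed, unoptimized estimators was studied in Refs.~\cite{DAriano,Tsesmelis}. D'Ariano and Paris~\cite{DArianoParis} showed that HOM estimators can be improved considerably by adding null functions, which a fair comparison should allow. Reconstruction of the whole density matrix is a different task, for which the examples of Ref.~\cite{Fernandes} favor HOM.

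In this article we remove the restriction to special states. With $\bar n$ the mean photon number and $\Gtwo$ the second-moment matrix, we prove the following.
\begin{enumerate}
\item[(i)] Every single-mode state obeys $\sCRB_{2,\HET}\le\sCRB_{2,\HOM}+1$ and $4/15<\gamma_2\le6/5$. None of these constants can be improved.
\item[(ii)] There is a universal constant $D_0$ such that $\gamma_2<1$ whenever $\det\Gtwo>D_0$.
\item[(iii)] For every state, the HET variance for $\av{a^{\dagger j}a^k}$ is at most $\binom{j+k}{j}$ times the HOM variance. Moreover $\gamma_M\le1+C_M/(\bar n+1)$, where $C_M$ depends only on $M$.
\item[(iv)] Every state of $L$ modes obeys $\gamma_2\le(4L+2)/(4L+1)$, with equality for the vacuum.
\end{enumerate}
Statements (i) and (iii) remain true when the HOM estimator is optimized over all null functions. The first-moment theorem of Refs.~\cite{TeoPRA,Teo} is the case $j+k=1$ of (iii).

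Section~\ref{sec:gen} develops the general theory, whose central result is the identity~\eqref{eq:identity} for the noise of a HOM estimator. Sections~\ref{sec:first}, \ref{sec:second} and \ref{sec:higher} treat first, second and higher moments of one mode. Section~\ref{sec:multi} treats multimode sources.

\section{General theory}
\label{sec:gen}

\subsection{Moments and tomographic power}

Let $a=(X+\I P)/\sqrt2$, $n=a^\dagger a$ and $\bar n=\av{n}$, where brackets refer to the true state $\rho$. When discussing order $M$ we assume $\av{n^M}<\infty$, so that the errors are finite. The matrix $\Gtwo$ has the entries $\av{X^2}$, $\av{XP+PX}/2$ and $\av{P^2}$. The uncertainty relation gives
\begin{equation}
\det\Gtwo=\left(\bar n+\tfrac12\right)^2-|\av{a^2}|^2\ge\tfrac14\,.
\label{eq:det}
\end{equation}
For an operator $O$ we write $\delta O=O-\av{O}$ and $V_0(O)=\av{O^\dagger O}-|\av{O}|^2\ge0$.

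A moment $\av{O}$ is reconstructed by averaging a function $f$ of the outcome over $N$ copies. If $f$ is unbiased, $N$ times the mean squared error is the variance $V(O)=\Ex|f|^2-|\Ex f|^2$. The figure of merit of Ref.~\cite{Teo} is the sum of these variances over all entries of the symmetric tensor of Weyl-ordered quadrature moments. Let $W_{j,k}$ be the Weyl-ordered product of $j$ factors $a^\dagger$ and $k$ factors $a$. The change of basis from $(X,P)$ to $(a,a^\dagger)$ is unitary, so
\begin{equation}
\sCRB_M=\sum_{k=0}^M\binom Mk V(W_{M-k,k})\,,\qquad
\sCRB_2=2V(n)+2V(a^2)\,.
\label{eq:scrb}
\end{equation}

We shall expand polynomials in $E_{j,k}=a^{\dagger j}a^k/(j!\,k!)$, with the convention that $E_{j,k}=0$ if an index is negative. For $r,s\ge0$,
\begin{equation}
O=\sum_{j,k\ge0}c_{jk}E_{j,k}\qquad\text{has the derivatives}\qquad
O_{rs}=\sum_{j,k\ge0}c_{jk}E_{j-r,k-s}\,.
\label{eq:O}
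\end{equation}
The symbol $\no{O^\dagger O}$ means that the two normal forms are multiplied as if they commuted, with every $a^\dagger$ placed on the left. Wick's theorem reads
\begin{equation}
O^\dagger O=\sum_{r\ge0}\frac{\no{O_{r0}^\dagger O_{r0}}}{r!}\,,\qquad
OO^\dagger=\sum_{s\ge0}\frac{\no{O_{0s}^\dagger O_{0s}}}{s!}\,.
\label{eq:wick}
\end{equation}

\subsection{Balanced homodyning}

A HOM datum consists of a uniformly distributed phase $\vartheta\in[0,\pi)$ and an outcome $y$ of the quadrature $Y_\vartheta=a\E{-\I\vartheta}+a^\dagger\E{\I\vartheta}$. An overline on a function of $\vartheta$ denotes its phase average. Functions of the datum are extended to all phases by $f(-y,\vartheta+\pi)=f(y,\vartheta)$.

\subsubsection{The moment fit}

The mean $\mu(\vartheta)=\av{Y_\vartheta^M}=\pmb{v}_\vartheta\cdot\pmb{m}$ is linear in the column $\pmb{m}$ of $M$th moments. Put $\sigma(\vartheta)^2=V_0(Y_\vartheta^M)$. In Refs.~\cite{TeoPRA,Teo}, $\sCRB_{M,\HOM}$ is defined by the covariance matrix $\pmb{F}^{-1}$, where $\pmb{F}=\overline{\pmb{v}_\vartheta\pmb{v}_\vartheta^{\mathrm T}/\sigma^2}$. We keep this definition. It is the covariance of the weighted fit
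\begin{equation}
\pmb{f}(y,\vartheta)=\pmb{m}+\pmb{F}^{-1}\pmb{v}_\vartheta\,\frac{y^M-\mu(\vartheta)}{\sigma(\vartheta)^2}\,.
\label{eq:fit}
\end{equation}
With $\pmb{m}$, $\mu$ and $\sigma$ frozen at their values for $\rho$, this function is unbiased for every state.

The matrix $\pmb{F}$ can be inverted in general. The function $\sigma^2$ is a trigonometric polynomial of degree at most $M$ in $z=\E{-2\I\vartheta}$. It is strictly positive, because $Y_\vartheta$ has a purely continuous spectrum. By the Fej\'er--Riesz theorem,
\begin{equation}
\sigma(\vartheta)^2=|h(z)|^2\,,\qquad h(z)=\sum_{i=0}^Mh_iz^i\,,
\end{equation}
for a unique $h$ with $h_0>0$ and no zeros in $|z|\le1$. Since
\begin{equation}
Y_\vartheta^M=\E{\I M\vartheta}(a^\dagger+za)^M=\E{\I M\vartheta}\sum_k\binom Mk z^k\,W_{M-k,k}\,,
\label{eq:YM}
\end{equation}
the fitted values of $\binom Mk\av{W_{M-k,k}}$ have the covariance matrix $\pmb{T}^{-1}$, where $T_{kl}=\overline{z^{l-k}/|h|^2}$. For the weight $|h|^{-2}$ on the unit circle, the orthonormal polynomial of degree $M+1$ is $z\tilde h(z)$, with $\tilde h(z)=\sum_ih_{M-i}^*z^i$, and the Christoffel--Darboux formula states that~\cite[Secs.~11.2 and 11.4]{Szego}
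\begin{equation}
\sum_{k,l=0}^M(\pmb{T}^{-1})_{kl}\,z^kw^{*l}=\frac{h(z)h(w)^*-zw^*\,\tilde h(z)\tilde h(w)^*}{1-zw^*}\,.
\end{equation}
We read off the diagonal and insert it in \eqref{eq:scrb}. For \emph{any} state and \emph{any} order,
\begin{equation}
\sCRB_{M,\HOM}=\sum_{k=0}^M\binom Mk^{-1}\left(\sum_{i=0}^k|h_i|^2-\sum_{i=0}^{k-1}|h_{M-i}|^2\right).
\label{eq:closed}
\end{equation}
In particular,
\begin{equation}
\sCRB_{2,\HOM}=\tfrac12\left(5h_0^2+|h_1|^2-|h_2|^2\right).
\label{eq:closed2}
\end{equation}

\subsubsection{Arbitrary estimators}
\label{sec:all}

The fit uses only one power of $y$, and other estimators can do better. We call a measurable $f(y,\vartheta)$ \emph{admissible} for the polynomial $O$ if
\begin{enumerate}
\item[(a)] $|f(y,\vartheta)|\le f_{\max}(|y|)$ for some $f_{\max}$ that has finite mean square in $\rho$ and in the vacuum;
\item[(b)] $f$ is unbiased for $O$ in every state of bounded photon number.
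\end{enumerate}
The function may be tuned to the true state, as \eqref{eq:fit} is. Let $V_\HOM(O)$ be the infimum of the variance over admissible $f$. Using $V_\HOM$ in \eqref{eq:scrb} defines $\sCRB^\ALL_{M,\HOM}\le\sCRB_{M,\HOM}$, and a ratio $\gamma_M^\ALL\ge\gamma_M$.

We first reduce the infimum to finite sums. Let $\mathrm{He}_m$ be the monic Hermite polynomials of the standard normal distribution, so that $\mathrm{He}_m(Y_\vartheta)=\no{Y_\vartheta^m}$. The functions
\begin{equation}
e_{jk}(y,\vartheta)=\frac{\mathrm{He}_{j+k}(y)}{(j+k)!}\,\E{\I(k-j)\vartheta}\qquad(j,k\in\mathbb Z,\ j+k\ge0)
\end{equation}
form an orthogonal basis for the data distribution of the vacuum. The binomial theorem gives
\begin{equation}
e_{jk}(Y_\vartheta,\vartheta)=\sum_{\nu\in\mathbb Z}\E{2\I\nu\vartheta}E_{j+\nu,k-\nu}\,,
\label{eq:ejk}
\end{equation}
so $e_{jk}$ is unbiased for $E_{j,k}$. For $j,k\ge0$ these are Richter's kernels~\cite{Richter}. The others are the null functions used in Ref.~\cite{DArianoParis}.

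Expand an admissible $f$ as $\sum c_{jk}e_{jk}$. A state of bounded photon number has a data density equal to that of the vacuum times a polynomial in $y$ and $\E{\pm\I\vartheta}$, so its expectation values can be taken term by term. Condition (b) then forces the $c_{jk}$ with $j,k\ge0$ to be the coefficients of $O$ in \eqref{eq:O}. Each harmonic $k-j$ contains only finitely many null functions, and hence only finitely many nonzero terms.

It follows that the de la Vall\'ee Poussin means of $f$ in the variable $\vartheta$ are finite sums. They preserve the low harmonics, so they are eventually unbiased for $O$. They are bounded by $3f_{\max}$ and converge to $f$ in mean square for the vacuum. A subsequence converges almost everywhere and, by dominated convergence, in mean square for $\rho$. Thus $V_\HOM(O)$ is the infimum over admissible finite sums. If such a sum has degree $d$ in $y$, then (a) implies $\av{n^d}<\infty$, so all expectation values below exist.

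For a finite sum $f$ and all integers $r,s$ with $r+s\ge0$, define
\begin{equation}
\Phi_{r,s}=\sum_{j,k}c_{jk}E_{j-r,k-s}\,,\qquad
t_{r,s}=\frac{\av{\no{\Phi_{r,s}^\dagger\Phi_{r,s}}}}{(r+s)!}\,,
\end{equation}
where the sum now includes the null terms. By \eqref{eq:ejk}, $f(Y_\vartheta,\vartheta)=\sum_\nu\E{2\I\nu\vartheta}\Psi_\nu$ with $\Psi_\nu=\Phi_{-\nu,\nu}$. Differentiating $\Phi_{r,s}$ with respect to $a^\dagger$ raises $r$ by one, and differentiating with respect to $a$ raises $s$ by one. Equation~\eqref{eq:wick} therefore gives
\begin{equation}
\av{\Psi_s^\dagger\Psi_s}=\sum_{r\ge-s}t_{r,s}\,,\qquad
\av{\Psi_{-r}\Psi_{-r}^\dagger}=\sum_{s\ge-r}t_{r,s}\,.
\label{eq:rows}
\end{equation}
By Parseval's identity, $\Ex|f|^2=\sum_s\av{\Psi_s^\dagger\Psi_s}$. This is the sum of $t_{r,s}$ over the half-plane $r+s\ge0$.

The half-plane is the disjoint union of the quadrant $r,s\ge0$, the wedge $s<0$ and the wedge $r<0$. In the quadrant the null terms vanish, so $\Phi_{r,s}=O_{rs}$. We sum the first wedge with the first relation in \eqref{eq:rows}, and the second wedge with the second. The result is
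\begin{equation}
\Ex|f|^2=\sum_{r,s\ge0}\frac{\av{\no{O_{rs}^\dagger O_{rs}}}}{(r+s)!}
+\sum_{\nu\ge1}\left(\av{\Psi_{-\nu}^\dagger\Psi_{-\nu}}+\av{\Psi_\nu\Psi_\nu^\dagger}\right).
\label{eq:identity}
\end{equation}
Only the last sum depends on the choice of estimator, and it is nonnegative. Hence, for \emph{every} state and \emph{every} polynomial $O$,
\begin{equation}
V_\HOM(O)\ \ge\ \sum_{r,s\ge0}\frac{\av{\no{O_{rs}^\dagger O_{rs}}}}{(r+s)!}-|\av{O}|^2\,.
\label{eq:hombound}
\end{equation}

To see that this bound is attained, take a pure Gaussian ket $\ket\psi$. Then $\delta a=\kappa b+\lambda b^\dagger$, where $b\ket\psi=0$, $[b,b^\dagger]=1$ and $\kappa=\sqrt{1+|\lambda|^2}$. Consequently $\delta Y_\vartheta=g^*b+gb^\dagger$ with $g=\kappa\E{\I\vartheta}+\lambda\E{-\I\vartheta}$. For $l=-M,-M+2,\dots,M$, put
\begin{equation}
f_l(y,\vartheta)=\frac{\E{\I l\vartheta}}{|g|^M}\,\mathrm{He}_M\!\left(\frac{y-\av{Y_\vartheta}}{|g|}\right),
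\quad\text{so that}\quad
f_l(Y_\vartheta,\vartheta)\ket\psi=\frac{\E{\I(l+M)\vartheta}\,b^{\dagger M}\ket\psi}{(\kappa+\lambda^*\E{2\I\vartheta})^M}\,.
\end{equation}
This ket has no negative harmonics, and the same holds for $f_l^*=f_{-l}$. Thus $\Psi_{-\nu}\ket\psi=\Psi_\nu^\dagger\ket\psi=0$ for $\nu\ge1$, and this property is preserved by linear combinations. Identity~\eqref{eq:identity} extends to these functions by continuity, as they are polynomials in $y$ with smooth coefficients.

The leading coefficients of the operators estimated by the $f_l$ form, up to a factor, the Toeplitz matrix of the positive function $|g|^{-2M}$, which is invertible. By induction on $M$, every polynomial $O$ is estimated by a combination of such functions. Therefore \emph{\eqref{eq:hombound} is an equality for all pure Gaussian states and all $O$.}

\subsection{Heterodyning}

A HET datum is a point $\alpha$ drawn from the Husimi function. The estimator of $O$ is its antinormally ordered symbol $o(\alpha)$. No null functions are available here, since a function that is square integrable for the vacuum and orthogonal to all polynomials must vanish.

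For a coherent state, $\alpha$ is a complex Gaussian variable of unit variance. Parseval's identity for the complex Hermite polynomials then gives $\Ex|o|^2=\sum_{r,s}|\av{O_{rs}}|^2/(r!\,s!)$. A polynomial operator is determined by its coherent-state expectation values, so for every state
\begin{equation}
V_\HET(O)=\sum_{r,s\ge0}\frac{\av{\no{O_{rs}^\dagger O_{rs}}}}{r!\,s!}-|\av{O}|^2\,.
\label{eq:het}
\end{equation}
The right-hand sides of \eqref{eq:hombound} and \eqref{eq:het} differ only in the terms with both $r\ge1$ and $s\ge1$.

\section{First-moment tomography}
\label{sec:first}

If $O$ is linear in $a$ and $a^\dagger$, there are no such terms, and
\begin{equation}
V_\HET(O)\le V_\HOM(O)\,.
\label{eq:first}
\end{equation}
The choice $O=a$ recovers $\gamma_1\le1$. Equation~\eqref{eq:first} also shows that HET is at least as accurate for \emph{each} quadrature separately, whichever admissible estimator is used for HOM.

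\section{Second-moment tomography}
\label{sec:second}

\subsection{Arbitrary states}

Let $O$ have degree two, and let $c_{11}$ be its coefficient of $a^\dagger a$. The only mixed derivative is $O_{11}=c_{11}$, so
\begin{equation}
V_\HET(O)\le V_\HOM(O)+\tfrac12|c_{11}|^2\,.
\label{eq:quad}
\end{equation}
We apply this to $n$ and $a^2$ in \eqref{eq:scrb}. For \emph{all} states,
\begin{equation}
\sCRB_{2,\HET}\ \le\ \sCRB^\ALL_{2,\HOM}+1\ \le\ \sCRB_{2,\HOM}+1\,.
\label{eq:plusone}
\end{equation}
Equations \eqref{eq:wick} and \eqref{eq:het} give $V_\HET(n)=V_0(n)+\bar n+1$ and $V_\HET(a^2)=V_0(a^2)+4\bar n+2$. Hence
\begin{equation}
\sCRB_{2,\HET}=2V_0(n)+2V_0(a^2)+10\bar n+6\ \ge\ 10\bar n+6\,.
\label{eq:het2}
\end{equation}

For a bound in the other direction, \eqref{eq:closed2} and \eqref{eq:YM} give
\begin{equation}
\sCRB_{2,\HOM}\le\tfrac52\,\overline{\sigma^2}=10V_0(n)+5V_0(a^2)+10\bar n+5\,.
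\label{eq:homupper}
\end{equation}
By \eqref{eq:det}, $V_0(a^2)=V_0(n)+\bar n^2-\bar n-|\av{a^2}|^2\ge V_0(n)-2\bar n$. It follows that $15\,\sCRB_{2,\HET}-4\,\sCRB_{2,\HOM}\ge90\bar n+70>0$. Together with \eqref{eq:plusone} and \eqref{eq:het2}, this proves that \emph{every single-mode state satisfies}
\begin{equation}
\frac4{15}<\gamma_2\le\gamma_2^\ALL\le1+\frac1{10\bar n+5}\le\frac65\,.
\label{eq:range}
\end{equation}

The energy-dependent upper bound is attained by $\ket0$ and $\ket1$, whose ratios are $6/5$ and $16/15$~\cite{Teo}. The vacuum is the only state with ratio $6/5$.

For the lower limit, consider states that are diagonal in the Fock basis. Here $h$ is constant, so \eqref{eq:homupper} is an equality. The fit is also optimal among admissible estimators. Indeed, different harmonics are orthogonal for these states, the harmonic of $n$ contains no null function, and that of $a^2$ contains only $\E{2\I\vartheta}$, which the fit already uses to subtract the mean. Now mix $\ket k$, with probability $1/k$, into the vacuum. Then $\bar n=1$ and $V_0(n)=V_0(a^2)=k-1$, so
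\begin{equation}
\gamma_2=\gamma_2^\ALL=\frac{4k+12}{15k}\longrightarrow\frac4{15}\qquad(k\to\infty)\,.
\end{equation}

\subsection{The exact difference and the effect of squeezing}
\label{sec:R}

Define $\Delta=\sCRB_{2,\HOM}-\sCRB_{2,\HET}+1\ge0$, so that $\gamma_2<1$ exactly when $\Delta>1$. Let $\psi$ be a purification of $\rho$, and put
\begin{equation}
\psi_0=\delta(a^{\dagger2})\psi\,,\quad\psi_1=2\,\delta n\,\psi\,,\quad\psi_2=\delta(a^2)\psi\,,\quad
\psi(z)=\sum_kz^k\psi_k=\delta\big[(a^\dagger+za)^2\big]\psi\,.
\end{equation}
The squared norms of $\psi_0$, $\psi_1$ and $\psi_2$ are $V_0(a^2)+4\bar n+2$, $4V_0(n)$ and $V_0(a^2)$. Since $\|\psi(z)\|=|h(z)|$ on the unit circle, there is a Hermitian $2\times2$ matrix $\pmb R$ with
\begin{equation}
h(w)^*h(z)-\av{\psi(w)|\psi(z)}=(1-w^*z)\,R(z,w)\,,\qquad R(z,w)=\sum_{k,l=0}^1R_{kl}\,w^{*k}z^l\,.
\label{eq:R}
\end{equation}
Comparing diagonal coefficients gives
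\begin{equation}
\|\psi_0\|^2=h_0^2-R_{00}\,,\quad\|\psi_1\|^2=|h_1|^2+R_{00}-R_{11}\,,\quad\|\psi_2\|^2=|h_2|^2+R_{11}\,.
\label{eq:diag}
\end{equation}
By \eqref{eq:het2}, $\sCRB_{2,\HET}-1=\frac12(5\|\psi_0\|^2+\|\psi_1\|^2-\|\psi_2\|^2)$. Subtracting this from \eqref{eq:closed2} leaves
\begin{equation}
\Delta=2R_{00}+R_{11}=\tfrac32(R_{00}+R_{11})+\tfrac12(R_{00}-R_{11})\,.
\label{eq:Delta}
\end{equation}

Now squeeze the state with a unitary $S$ such that $S^\dagger aS=\kappa a+\lambda a^\dagger$, where $\kappa=\sqrt{1+|\lambda|^2}$. This leaves $\det\Gtwo$ unchanged. With the disc automorphism $z'=(\lambda^*+\kappa z)/(\kappa+\lambda z)$, the ket $\psi(z)$ becomes $(\kappa+\lambda z)^2S\psi(z')$. By uniqueness, $h(z)$ becomes $(\kappa+\lambda z)^2h(z')$ up to a phase. Equation~\eqref{eq:R} then gives
\begin{equation}
\pmb R\ \mapsto\ \pmb U^\dagger\pmb R\,\pmb U\,,\qquad
\pmb U=\begin{pmatrix}\kappa&\lambda\\ \lambda^*&\kappa\end{pmatrix}.
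\label{eq:boost}
\end{equation}
Thus $R_{00}-R_{11}$ is invariant, while $(R_{00}+R_{11},\,2R_{01})\in\mathbb R\times\mathbb C$ undergoes a Lorentz boost. Every boost arises in this way.

\subsection{Pure Gaussian and squeezed single-photon states}

We next find all states that saturate the first inequality in \eqref{eq:plusone}. Pure Gaussian states do so by Sec.~\ref{sec:all}. For $\ket1$ we have $\psi_1=\psi_2=0$ and hence $\pmb R=0$. By \eqref{eq:boost}, every squeezed single-photon state $S\ket1$ has $\Delta=0$ and saturates both inequalities.

Conversely, suppose that $\rho$ saturates the first one. Then the last sum in \eqref{eq:identity} can be made arbitrarily small for both $O=a^2$ and $O=n$. For any finite-sum estimator, the definition of $\Psi_\nu$ gives
\begin{equation}
\Psi_1^\dagger=2a^\dagger a-p(a^\dagger)\quad\text{for }O=a^2\,,\qquad
\Psi_{-1}=\tfrac12a^2-q(a^\dagger)\quad\text{for }O=n\,,
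\end{equation}
where the polynomials $p$ and $q$ come from the null terms.

We use the Bargmann representation~\cite{Bargmann}. Kets are entire functions $F(\xi)$, the operators $a^\dagger$ and $a$ act as $\xi$ and $\partial_\xi$, and $|F(\xi)|\le\|F\|\E{|\xi|^2/2}$. There are thus sequences of polynomials $p_i$ and $q_i$ such that
\begin{equation}
2\xi F'-p_iF\to0\,,\qquad\tfrac12F''-q_iF\to0
\end{equation}
for every eigenket $F$ in the support of $\rho$. The convergence is in norm, and so it is locally uniform together with all derivatives. Away from zeros, $2\xi F'/F=\lim p_i$ is the same for all these eigenkets. They are therefore proportional, and $\rho$ is pure.

At a zero of $F$ of order $m$, the first $m$ Taylor coefficients of $p_iF$ and $q_iF$ vanish. The same must hold for their limits, so $\xi F'/F$ and $F''/F$ are entire. The first property excludes zeros other than $\xi=0$. As in the proof of Hudson's theorem~\cite{Hudson}, Hadamard's factorization now gives $F\propto\xi^m\E{\tau\xi^2+\beta\xi}$. The singular part of $F''/F$ is $m(m-1)/\xi^2+2m\beta/\xi$, so either $m=0$, or $m=1$ and $\beta=0$.

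We conclude that \emph{optimized HOM gains the full unit over HET exactly for the pure Gaussian states and the squeezed single-photon states.}

For a coherent state $\ket{\alpha_0}$, this gives $\sCRB^\ALL_{2,\HOM}=5+12|\alpha_0|^2$, whereas the fit gives $3+12|\alpha_0|^2+2\sqrt{1+8|\alpha_0|^2}$. The fit is therefore not always the best use of HOM data. Equation~\eqref{eq:hombound} also proves that the photon-number variance $2|\alpha_0|^2+\frac12$ reached in Ref.~\cite{DArianoParis} is optimal.

\subsection{States with large second moments}
\label{sec:threshold}

High energy does not guarantee $\gamma_2<1$, since $S\ket1$ has $\Delta=0$ for any amount of squeezing. We shall show that a large value of $\det\Gtwo$ does guarantee it. Suppose, for a contradiction, that along some sequence of states $\det\Gtwo\to\infty$ while $\Delta$ stays bounded. All limits below refer to this sequence.

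\emph{Normal form.} The function
\[
\frac{\|\psi(z)\|^2}{|h(z)|^2}=1-(1-|z|^2)\,\frac{R(z,z)}{|h(z)|^2}
\]
is subharmonic in the unit disc and equals one on its boundary. If it is constant, then $\pmb R=0$. Otherwise the maximum principle and Hopf's boundary lemma give $R(z,z)>0$ for $|z|\le1$. In that case $R_{00}>0$ and $R_{00}+R_{11}>2|R_{01}|$. A boost \eqref{eq:boost} then makes $R_{01}=0$, and by \eqref{eq:Delta} it does not increase $\Delta$.

If $\pmb R=0$, we squeeze until $\av{a^2}=0$. Then $h_0h_1-h_1^*h_2=\av{\psi_0|\psi_1}-\av{\psi_1|\psi_2}=4\av{a^2}=0$. Since $h$ has no zeros in the closed disc, $|h_2|<h_0$, and so $h_1=0$. In both cases we may thus assume that $\pmb R$ is diagonal and $0\le R_{00}\le\Delta$.

Put $u=h_1/h_0$, $v=h_2/h_0$, $\chi_1=\psi_1-u\psi_0$ and $\chi_2=\psi_2-v\psi_0$. For diagonal $\pmb R$, Eq.~\eqref{eq:R} gives $\av{\psi_k|\psi_l}=h_k^*h_l$ whenever $k\ne l$. With \eqref{eq:diag} we obtain
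\begin{equation}
\|\chi_1-\zeta\chi_2\|^2=R_{00}\left(1-|u-v\zeta|^2\right)\qquad(|\zeta|=1)\,.
\label{eq:chi}
\end{equation}
Averaging over $\zeta$ shows that $\|\chi_1\|$ and $\|\chi_2\|$ are bounded. We also have $|u|+|v|\le1$. This follows from the positivity of \eqref{eq:chi} if $R_{00}>0$, and from $u=0$ if $\pmb R=0$.

In particular $|u|^2\le1-|v|^2$, so \eqref{eq:diag} gives
\begin{equation}
4V_0(n)\le h_0^2-|h_2|^2+R_{00}-R_{11}=4\bar n+2+2R_{00}\,.
\end{equation}
Since $\bar n\to\infty$ by \eqref{eq:det}, Chebyshev's inequality shows that the photon number tends to infinity in probability. The Husimi weight of every fixed disc therefore tends to zero.

Pass to a subsequence along which $u\to u_\infty$ and $v\to v_\infty$. Let $Z$ be the set of unimodular roots of $1-u_\infty\zeta+v_\infty\zeta^2$, which has at most two elements. Each root satisfies $|u_\infty-v_\infty\zeta|=1$, so \eqref{eq:chi} gives
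\begin{equation}
\|\chi_1-\zeta\chi_2\|\to0\qquad(\zeta\in Z)\,.
\label{eq:small}
\end{equation}

\emph{Choice of a phase-space point.} Let $F_\chi(\xi)$ be the Bargmann function of a ket $\chi$, with values in the purifying space. For the Gaussian measure, the operator $\xi^*-\partial_\xi$ is adjoint to $\partial_{\xi^*}$. The two obey the canonical commutation relation, and $\partial_{\xi^*}F_\chi=0$. Hence
\begin{equation}
\int\frac{\mathrm d^2\xi}{\pi}\,\E{-|\xi|^2}\,\|(\partial_\xi-\xi^*)^kF_\chi(\xi)\|^2=k!\,\|\chi\|^2\,.
\end{equation}
Draw $\xi_0$ from the density $\E{-|\xi|^2}\|F_\psi(\xi)\|^2/\pi$, which is the Husimi function at $\xi^*$. By Markov's inequality and a union bound, with probability at least $1/2$ we have
\begin{equation}
\|(\partial_\xi-\xi_0^*)^kF_\chi(\xi_0)\|^2\le240\,\|\chi\|^2\,\|F_\psi(\xi_0)\|^2\qquad(k=0,1,2,3)
\label{eq:jets}
\end{equation}
simultaneously for the at most five kets $\psi$, $\chi_1$, $\chi_2$ and $\chi_1-\zeta\chi_2$ with $\zeta\in Z$. We can therefore choose points that satisfy \eqref{eq:jets}, with $F_\psi(\xi_0)\ne0$ and $|\xi_0|\to\infty$.

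Define the scalar functions $\varphi_\chi(\xi)=\av{F_\psi(\xi_0)|F_\chi(\xi)}/\|F_\psi(\xi_0)\|^2$, and put $\Lambda=\varphi_\psi'/\varphi_\psi$ and $\eta_i=\varphi_{\chi_i}/\varphi_\psi$. We have $\varphi_\psi(\xi_0)=1$. By \eqref{eq:jets}, the derivatives of $\E{-\xi_0^*(\xi-\xi_0)}\varphi_\chi(\xi)$ of order at most three are $O(\|\chi\|)$ at $\xi_0$. At that point, therefore, $\Lambda-\xi_0^*$, $\Lambda'$, $\Lambda''$ and the first three derivatives of $\eta_1$ and $\eta_2$ are all bounded. By \eqref{eq:small},
\begin{equation}
\zeta\eta_2''-\eta_1''\to0\qquad(\zeta\in Z)\,.
\label{eq:vanish}
\end{equation}

\emph{The contradiction.} The definitions of $\chi_1$ and $\chi_2$ give
\begin{equation}
\eta_1=2\xi\Lambda-u\xi^2+\text{const}\,,\qquad\eta_2=\Lambda^2+\Lambda'-v\xi^2+\text{const}\,.
\end{equation}
Their derivatives are
\begin{align}
\eta_1'&=2\xi\Lambda'+2\Lambda-2u\xi\,,&\eta_2'&=2\Lambda\Lambda'+\Lambda''-2v\xi\,,\nonumber\\
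\eta_1''&=2\xi\Lambda''+4\Lambda'-2u\,,&\eta_2''&=2\Lambda\Lambda''+2\Lambda'^2+\Lambda'''-2v\,,\nonumber\\
\eta_1'''&=2\xi\Lambda'''+6\Lambda''\,.
\end{align}
Evaluate these at $\xi_0$ and put $\omega=\xi_0/\xi_0^*$. The first line gives
\begin{equation}
\Lambda'=u-\omega^*+o(1)=v\omega+o(1)\,.
\label{eq:Lp}
\end{equation}
Along a further subsequence, $\omega$ thus converges to an element of $Z$. The boundedness of $\eta_1''$ and $\eta_1'''$ gives $\Lambda''\to0$ and $\Lambda'''\to0$. Since $\omega\Lambda-\xi_0$ is bounded, \eqref{eq:Lp} yields
\begin{equation}
\omega\eta_2''-\eta_1''=2\omega\Lambda'^2-2v\omega-4\Lambda'+2u+o(1)=2\omega\,(u-2\omega^*)^2+o(1)\,.
\end{equation}
As $|u|\le1$, the modulus is at least $2-o(1)$. This contradicts \eqref{eq:vanish}.

We have proved that \emph{$\sCRB_{2,\HOM}-\sCRB_{2,\HET}\to\infty$ as $\det\Gtwo\to\infty$, uniformly over all states.} In particular, there is a universal $D_0$ such that
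\begin{equation}
\det\Gtwo>D_0\quad\Longrightarrow\quad\gamma_2<1\,.
\label{eq:threshold}
\end{equation}
By \eqref{eq:det}, the moment fit can match HET only for squeezed versions of states with $\bar n\le\sqrt{D_0}-\frac12$.

The argument does not give a value for $D_0$, but for Fock-diagonal states the threshold is explicit. There $\Delta=11V_0(n)+3\bar n(\bar n-1)$, and $\av{(n-1)(n-2)}\ge0$ gives $V_0(n)\ge(\bar n-1)(2-\bar n)$. Hence HET wins whenever $\bar n>(15-\sqrt{41})/8\approx1.075$. A mixture of $\ket1$ and $\ket2$ ties at this value, so $D_0>2.47$.

\section{Higher-moment tomography}
\label{sec:higher}

Let $j+k=M$ and $O=\sum_{i=0}^{\min(j,k)}c_i\,a^{\dagger\,j-i}a^{k-i}$, with $c_0=1$ and $c_i\ge0$. This covers the normally, Weyl and antinormally ordered moments. The derivative $O_{rs}$ vanishes unless $r\le j$ and $s\le k$.

The squared modulus of the normal symbol of $O_{rs}$ is a polynomial in $|\alpha|^2$ with nonnegative coefficients. Hence $P_{rs}(n)=\no{O_{rs}^\dagger O_{rs}}/(r+s)!$ is a nonnegative combination of the operators $a^{\dagger m}a^m=n(n-1)\cdots(n-m+1)$. It is nonnegative and nondecreasing on $n=0,1,2,\dots$, and has degree $M-r-s$ when it is nonzero. By \eqref{eq:wick}, the terms with $s=0$ in both \eqref{eq:hombound} and \eqref{eq:het} add up to $\av{O^\dagger O}$. Therefore
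\begin{equation}
V_\HOM(O)\ge V_0(O)+\sum_{r\ge0,\,s\ge1}\av{P_{rs}}\,,\qquad
V_\HET(O)=V_0(O)+\sum_{r\ge0,\,s\ge1}\binom{r+s}{r}\av{P_{rs}}\,.
\label{eq:P}
\end{equation}
All terms are nonnegative, and $\binom{r+s}r\le\binom{j+k}j$ for those that occur. Thus, for \emph{all} states,
\begin{equation}
V_\HET(O)\le\binom{j+k}{j}\,V_\HOM(O)\,.
\label{eq:binomial}
\end{equation}
For $O=a^{\dagger j}a^k$ the constant is optimal. In the vacuum, \eqref{eq:hombound} is an equality and only the term $(r,s)=(j,k)$ survives.

Any advantage of HOM fades as the state becomes brighter. If $j=0$ or $k=0$, there is none by \eqref{eq:binomial}. Otherwise define
\begin{equation}
A(n)=\sum_{r\ge0,\,s\ge1}P_{rs}(n)\,,\qquad B(n)=\sum_{r,s\ge1}\left[\binom{r+s}r-1\right]P_{rs}(n)\,.
\end{equation}
The polynomial $A$ has degree $M-1$ and is at least the positive constant $P_{jk}$ on the nonnegative integers. The polynomial $B$ has degree $M-2$. The state-independent number $C=\sup_{n=0,1,\dots}(n+1)B(n)/A(n)$ is therefore finite. Nondecreasing functions of $n$ are positively correlated, so \eqref{eq:P} gives
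\begin{equation}
(\bar n+1)\,[V_\HET(O)-V_\HOM(O)]\le(\bar n+1)\av{B}\le\av{(n+1)B}\le C\av{A}\le C\,V_\HOM(O)\,.
\end{equation}
Let $C_M$ be the largest such constant among the $W_{M-k,k}$. Summation in \eqref{eq:scrb} shows that, for \emph{every} state and \emph{every} order,
\begin{equation}
\gamma_M\le\gamma_M^\ALL\le\min\left\{\binom{M}{\lfloor M/2\rfloor},\ 1+\frac{C_M}{\bar n+1}\right\}.
\end{equation}
For $M\ge2$, the rate $1/\bar n$ cannot be improved for $\gamma_M^\ALL$. Coherent states saturate \eqref{eq:P}, and for them $\av B$ grows as $\bar n^{M-2}$ while the variances grow as $\bar n^{M-1}$.

As an example, $\sCRB_3=2V(a^3)+6V(a^\dagger a^2+a)$. For the second operator $B=2n+\frac43$, so $\sCRB_{3,\HET}\le\sCRB^\ALL_{3,\HOM}+12\bar n+8$. Equation~\eqref{eq:P} also gives $\sCRB_{3,\HET}\ge96\bar n+30$. Hence $\gamma_3^\ALL\le15/11$, with equality for the vacuum.

\section{Multimode states}
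\label{sec:multi}

\subsection{General theory}

We extend the two-mode setting of Ref.~\cite{Teo} to $L$ modes. All modes are probed by the same scheme, with independent phases for HOM, and each $2\times2$ block of $\Gtwo$ is reconstructed separately. Then
\begin{equation}
\sCRB_2=\sum_l\sCRB_2^{(l)}+\sum_{l<l'}\sCRB_2^{(ll')}\,,\qquad
\sCRB_2^{(ll')}=4V(a_la_{l'})+4V(a_l^\dagger a_{l'})\,,
\end{equation}
where each cross-mode block is counted together with its transpose. For HOM, the block of modes 1 and 2 is obtained from the analog of \eqref{eq:fit} with $y^M$ replaced by $y_1y_2$. Its estimators have the form
\begin{equation}
f=g_1(\vartheta_1,\vartheta_2)\,y_1y_2+g_0(\vartheta_1,\vartheta_2)\,,
\label{eq:bilinear}
\end{equation}
with continuous $g_0$ and $g_1$.

\subsection{Second-moment tomography}

Suppose that a single-mode HOM estimator is affine in $y$. The HET estimator of the same operator is obtained by substituting $y=\alpha\E{-\I\vartheta}+\alpha^*\E{\I\vartheta}$ and averaging over $\vartheta$. By \eqref{eq:first}, this replacement preserves the mean and does not increase the mean square, in any state of finite energy.

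Condition on the datum $(y_2,\vartheta_2)$. Mode 1 is then in a conditional state, which almost surely has finite energy, and \eqref{eq:bilinear} is affine in $y_1$. We may therefore replace HOM by HET on mode 1. Measurements on different modes commute, so we can next condition on the HET outcome $\alpha_1$. The new estimator is affine in $y_2$, and we make the same replacement on mode 2. The final function is the product-HET estimator of the same operator. Thus, \emph{for all states, entangled or not},
\begin{equation}
\sCRB^{(ll')}_{2,\HET}\le\sCRB^{(ll')}_{2,\HOM}\,.
\end{equation}

The HET estimators of $a_1a_2$ and $a_1^\dagger a_2$ both have mean square $\av{(n_1+1)(n_2+1)}$. By the Cauchy--Schwarz inequality, the squared moduli of their means are at most $\av{(n_1+1)n_2}$. Both variances are thus at least one, and with \eqref{eq:het2} we get $\sCRB_{2,\HET}\ge6L+4L(L-1)$. Applying \eqref{eq:plusone} to each mode now gives
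\begin{equation}
\sCRB_{2,\HET}\le\sCRB_{2,\HOM}+L\,,\qquad\gamma_2\le\frac{4L+2}{4L+1}\,.
\end{equation}
The vacuum attains both bounds, since each cross-mode block then contributes $8$ in either scheme. The value $10/9$ found for the two-mode vacuum in Ref.~\cite{Teo} is therefore the maximum over all two-mode states.

\section{Conclusion}

The noise of a homodyne estimator splits into a part fixed by the observable and the state, and a nonnegative remainder. The first part has the same form as the heterodyne noise, which allows the two schemes to be compared for all states and orders. For second moments, heterodyning never needs more than $6/5$ times as many copies as homodyning, whereas homodyning can need almost $15/4$ times as many as heterodyning. Two questions remain open. One is the optimal value of $D_0$. The other is whether a threshold like \eqref{eq:threshold}, stated for the centered covariance matrix, survives when the moment fit is replaced by the best admissible estimator.

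\end{document}
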